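\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rr}{\langle\rho,\rho\rangle}

\begin{document}
\title{Frenkel trace formula for non-compact semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Frenkel trace formula, in the general form given by Choi and Takhtajan, from compact groups to all connected linear real semisimple Lie groups. The left and right twists may lie in non-conjugate Cartan subgroups and need not be exponentials. The twisted trace of the real-time evolution operator is an exact sum over real and complex geodesics, with integer coefficients given by a finite recursion. As a consequence we obtain the propagator on the group, including its shadow regions. Already for $SL(2,\RR)$, the known sum over real geodesics turns out to omit exponentially small terms.
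\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Choi and Takhtajan \cite{CT1,CT2,CT3} obtained the trace formulas of Eskin, Selberg and Frenkel by supersymmetric localization of path integrals. Their version of the Frenkel formula holds for compact semisimple groups. In \cite[Section 4]{CT3} they ask for an extension to non-compact groups. They point in particular to the \emph{shadow regions}, which consist of the elements that are not exponentials. We prove such an extension for every connected linear real semisimple Lie group $G$.

We first recall the compact formula. Let $(\,,)$ be minus the Killing form, let $\Delta_G$ be the Laplace operator of the corresponding bi-invariant metric, and put $L_gf(x)=f(gx)$, $R_gf(x)=f(xg)$. Suppose that $G$ is compact, with maximal torus $\TT$ of dimension $r$, Weyl group $W$, Weyl vector $\rho$ and lattice $\Gamma=\{\gamma\in\mathfrak t:e^\gamma=1\}$. For regular $g_l=e^{h_l}$ and $g_r=e^{h_r}$ in $\TT$,
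\begin{equation}\label{compact}
\begin{gathered}
\Tr\left[L_{g_l}R_{g_r^{-1}}e^{-\frac12\beta\Delta_G}\right]\\
=\frac{\vol(\TT)\,e^{\frac12\beta\rr}}{(2\pi\beta)^{r/2}\,\mathfrak s(h_l)\mathfrak s(-h_r)}
\sum_{(w,\gamma)\in W\times\Gamma}\det(w)\,e^{\langle\rho,\gamma\rangle}e^{-\frac{\|h_l-wh_r+\gamma\|^2}{2\beta}},
\end{gathered}
\end{equation}
where $\mathfrak s(h)=\prod_{\alpha>0}2\sinh\frac12\alpha(h)$. This is due to Frenkel \cite{Fr} for simple, simply connected $G$, and it is the main result of \cite{CT3} in general. Murthy and Witten \cite{MW} have since carried the localization method over to WZW models, including the one with target $SL(2,\RR)$. L\"u \cite{Lu1,Lu2} has recovered \eqref{compact} from the compact WZW models.

For non-compact $G$ the metric is indefinite, and one works with the unitary group $U_t=e^{-\frac i2t\Delta_G}$. We take $t>0$; negative times follow by complex conjugation. If $(\,,)$ has signature $(p,q)$ on a non-degenerate subspace $V\subset\fg$, the free propagator on $V$ is
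\[
K^V_t(Z)=(2\pi t)^{-\frac{p+q}2}\,e^{-\frac{i\pi}4(p-q)}\,e^{\frac{i(Z,Z)}{2t}},
\]
and we use the same formula for complex $Z$. Krausz and Marinov \cite{KM}, and later Choi and Takhtajan \cite[Section 3]{CT2}, wrote the propagator on $G$ at a regular element $g=e^h$ as the sum over real geodesics
\begin{equation}\label{KM}
e^{\frac i2t\rr}\sum_{Z\in\fh,\ e^Z=g}\frac{K^\fg_t(Z)}{j(Z)},\qquad
j(Z)=\prod_{\alpha>0}\frac{\sinh\frac12\alpha(Z)}{\frac12\alpha(Z)},
\end{equation}
where $\fh$ is the Cartan subalgebra containing $h$.

Real geodesics are not enough for the trace with two twists. Formally, that trace is an integral over paths with $g(t)=g_lg(0)g_r^{-1}$. The critical paths are $g(\tau)=xe^{\tau Z/t}$, where $Z$ lies in the centralizer $\fh_r$ of $g_r$ and $g_re^Z=x^{-1}g_lx$. Their action is $(Z,Z)/2t$. If $g_l$ is elliptic and $g_r$ is hyperbolic in $SL(2,\RR)$, there is no such path, and yet the trace does not vanish. Solutions do exist in the complexification $G_\CC$, where they are labelled by
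\[
\cZ=\{Z\in\fh_{r,\CC}:\ g_re^Z\text{ is conjugate to }g_l\text{ in }G_\CC\}.
\]
Our main result, Theorem \ref{thm2}, states that for all regular $g_l,g_r\in G$
\begin{equation}\label{main}
\Tr\left[L_{g_l}R_{g_r^{-1}}U_t\right]
=\frac{\vol(G_l/A_l)\,e^{\frac i2t\rr}}{|D(g_l)D(g_r)|^{1/2}}\sum_{Z\in\cZ}N(Z)\,K^{\fh_r}_t(Z).
\end{equation}
Here $D$ is the Weyl discriminant, $G_l$ is the centralizer of $g_l$, and $A_l$ is its split vector subgroup. The trace is a distribution in $g_r$, taken per unit volume of $A_l$. The coefficients $N(Z)$ are integers. They equal $\pm1$ on real geodesics, they vanish on exponentially large terms, and a finite recursion gives all of them. For compact $G$ we recover \eqref{compact}. Letting $g_l\to1$, we obtain the propagator in the shadow regions. We also find that \eqref{KM} is exact on the maximally compact Cartan subgroup, but in general has to be completed by complex geodesics.

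The proof does not use path integrals. It rests on Harish-Chandra's theory of orbital integrals \cite{HC1,HC2,HC3,Va}, and the facts we need are stated below as (H1)--(H4). The main step is to show that a periodization map from the Lie algebra of the centralizer of an elliptic element intertwines the two Schr\"odinger evolutions. For compact $G$ and the identity element, this is the wrapping map of Dooley and Wildberger \cite{DW}; Maher \cite{Ma} considered it for complex groups. Lattice sums of orbital integrals on Lie algebras, and descent to elliptic elements, come from the Poisson--Plancherel formula of Vergne and Duflo \cite{Ve,DV}, which corresponds to $g_l=1$. The inversion formulas of Herb \cite{He} and Bouaziz \cite{Bo} expand orbital integrals in tempered characters, and so describe the spectral side of our trace. To our knowledge, the geometric side \eqref{main} is new.

Section \ref{sec:G} reduces the trace to a flat problem, for regular $g_l$ and arbitrary $g_r$. Section \ref{sec:geo} solves the flat problem and arrives at \eqref{main}. Section \ref{sec:prop} treats the propagator. Section \ref{sec:sl2} works out $SL(2,\RR)$ and checks the propagator against the Plancherel formula.

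\section{Quantum particle on $G$}\label{sec:G}

Throughout, $G$ is a connected real semisimple Lie group contained in a connected complexification $G_\CC$. All measures are the volume densities of $(\,,)$. In a basis $T_a$ of left-invariant vector fields, $\Delta_G=-g^{ab}T_aT_b$ with $g_{ab}=(T_a,T_b)$. The flat operators $\Delta_V$ are defined in the same way. The operator $\Delta_G$ is essentially self-adjoint on $C_c^\infty(G)$ \cite{NS}, and $U_t$ commutes with left and right translations.

Fix a left-invariant Riemannian metric, and let $\sigma\ge1$ be one plus the distance from the identity, smoothed by convolution. The functions $T_a\sigma$ are bounded. Harish-Chandra's Schwartz space $\mathcal C(G)$ consists of the smooth $f$ such that $\sigma^kPf\in L^2(G)$ for all $k$ and all products $P$ of left- and right-invariant vector fields \cite[Part II]{Va}.

\begin{lemma}\label{lem:schwartz}
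The operator $U_t$ acts continuously on $\mathcal C(G)$, and $t\mapsto U_tf$ is a smooth curve in $\mathcal C(G)$ for each $f\in\mathcal C(G)$.
\end{lemma}

\begin{proof}
We have $PU_tf=U_tPf\in L^2(G)$. Put $u=U_tf$ and $w=(\sigma/(1+\delta\sigma))^k$, where $\delta>0$. Integration by parts gives
\[
\frac d{dt}\|wu\|^2=2\im\, g^{ab}\big\langle (T_bw)T_au,\,wu\big\rangle_{L^2}.
\]
Since $|T_bw|\le C_k\sigma^{k-1}$ uniformly in $\delta$, the limit $\delta\to0$ yields
\[
\|\sigma^kU_tf\|\le\|\sigma^kf\|+C_k'\sum_a\left|\int_0^t\|\sigma^{k-1}U_\tau T_af\|\,d\tau\right|.
\]
By induction on $k$, each seminorm of $U_tf$ is bounded by finitely many seminorms of $f$, locally uniformly in $t$. The same holds for the time derivatives $U_t(-\frac i2\Delta_G)^mf$.
\end{proof}

Let $\fh=\mathfrak t\oplus\fa$ be a Cartan subalgebra, written as the sum of its compact and split parts. Its centralizer $H$ in $G$ is abelian, and $H/A$ is compact, where $A=\exp\fa$. A root is called real, imaginary or complex according to its values on $\fh$. We write $h^\alpha$ for the root characters and put $D(h)=\det(1-\Ad_h)_{\fg/\fh}$. An element $h\in H$ is \emph{regular} if $D(h)\ne0$, and then we set
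\[
I_f(h)=|D(h)|^{1/2}\int_{G/H}f(xhx^{-1})\,dx.
\]

Let $H_*\subset H$ be the complement of the walls $h^\alpha=1$ with $\alpha$ imaginary. Let $\mathcal S(H_*)$ be the space of smooth functions on $H_*$ all of whose derivatives are bounded and rapidly decreasing. At a generic point $h_0$ of the wall of $\alpha$, only the roots $\pm\alpha$ are trivial. The centralizer $\mathfrak z\subset\fg$ of $h_0$ is then $\ker\alpha\oplus\mathfrak{su}(2)$ or $\ker\alpha\oplus\mathfrak{sl}(2,\RR)$. Let $E\in\fh$ be orthogonal to $\ker\alpha$, with $\alpha(E)=2i$. In the second case choose $\tilde E\in\mathfrak{sl}(2,\RR)$ with $(\tilde E,\tilde E)=-(E,E)$. Then $\tilde\fh=\ker\alpha\oplus\RR\tilde E$ is a Cartan subalgebra whose split part has dimension $\dim\fa+1$, and $h_0\in\tilde H_*$. We use the following theorems of Harish-Chandra \cite{HC3,Va}.

\begin{itemize}
\item[(H1)] The map $f\mapsto I_f$ is continuous from $\mathcal C(G)$ to $\mathcal S(H_*)$, and $I_{\Delta_Gf}=(\Delta_\fh-\rr)I_f$.
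\item[(H2)] Put $\psi=I_f$ and $F(\tau)=\sgn(\tau)\,\psi(h_0e^{\tau E})$. Then $F'(+0)=F'(-0)$. The jump $F(+0)-F(-0)$ is zero in the case of $\mathfrak{su}(2)$. In the case of $\mathfrak{sl}(2,\RR)$ it equals $\kappa\,\psi|_{\tilde H}(h_0)$, with $\kappa$ independent of $f$.
\end{itemize}

We can now define the trace. Let $g_l$ be a regular element of a Cartan subgroup $H_l$, with split part $A_l$. For $f\in C_c^\infty(G)$, the operator $\int_Gf(g_r)L_{g_l}R_{g_r^{-1}}U_t\,dg_r$ has a smooth kernel. Its value on the diagonal is $(U_tf)(x^{-1}g_lx)$, which is left invariant under $A_l$. We therefore put
\begin{equation}\label{deftr}
\begin{aligned}
\int_G\Tr\left[L_{g_l}R_{g_r^{-1}}U_t\right]f(g_r)\,dg_r
&=\int_{A_l\backslash G}(U_tf)(x^{-1}g_lx)\,dx\\
&=\frac{\vol(H_l/A_l)}{|D(g_l)|^{1/2}}\,I_{U_tf}(g_l).
\end{aligned}
\end{equation}
By Lemma \ref{lem:schwartz} and (H1), this defines a conjugation-invariant distribution in $g_r$. No volume is divided out when $H_l$ is compact, and for compact $G$ we get the usual trace.

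The exponential chart at the identity misses the shadow regions, so we use charts centred at other points. Fix an \emph{elliptic} element $s$, that is, one lying in a compact subgroup. Let $M$ be its centralizer, with Lie algebra $\fm$, and let $\mathfrak q=\fm^\perp$. For $X\in\fm$ define $j_s(X)$ by
\begin{equation}\label{js}
j_s(X)^2=\det\left(\frac{1-e^{-\ad_X}}{\ad_X}\right)_{\!\fm}\det\left(1-\Ad_{se^X}\right)_{\mathfrak q},\qquad j_s(0)>0.
\end{equation}
The first determinant is the square of an entire function, because the eigenvalues of $\ad_X$ occur in opposite pairs. The second is, up to sign, the square of the supertrace of $se^X$ in the spin module of $\mathfrak q$, and it is positive at $X=0$. Thus $j_s$ is a real analytic $M$-invariant function on all of $\fm$, and $j_1=j$.

For a regular element $X$ of a Cartan subalgebra $\fh\subset\fm$, put $d(X)=\det(\ad_X)_{\fm/\fh}$. Then
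\begin{equation}\label{jD}
|j_s(X)|\,|d(X)|^{1/2}=|D(se^X)|^{1/2}.
\end{equation}
For a Schwartz function $\phi\in\mathcal S(\fm)$ we set
\[
I_\phi(X)=|d(X)|^{1/2}\int_{M/H}\phi(\Ad_xX)\,dx.
\]
Statements (H1) and (H2) hold for $I_\phi$ as well \cite[Part I]{Va}. The walls are now $\alpha(X)=0$ for the imaginary roots of $\fm$, and there is no shift by $\rr$. In both settings (H2) is proved by descent to the connected subgroup $C$ with Lie algebra $\mathfrak z$, by means of $\int_{G/H}=[H:H\cap C]^{-1}\int_{G/C}\int_{C/H\cap C}$ and the same identity for $M$. Hence $\kappa$ depends only on $C$, $H$ and $\tilde H$, and is the same in the two settings.

For any Cartan subgroup $H$ and $h\in H$, let
\[
P_H(h)=\{(s',X)\in H\times\fh:\ s'\text{ is conjugate to }s\text{ in }G,\ \ s'e^X=h\}.
\]
If $s'=xsx^{-1}$, conjugation by $x$ carries $M,\fm,\phi$ to $M',\fm',\phi'$, and $I_{\phi'}$ does not depend on the choice of $x$. We define the \emph{wrap} of $\phi$ at regular $h$ by
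\begin{equation}\label{wrap}
\cW\phi(h)=\sum_{(s',X)\in P_H(h)}\sgn j_{s'}(X)\,I_{\phi'}(X).
\end{equation}
It has the same singularities as an orbital integral on $G$.

\begin{lemma}\label{lem:wrap}
The map $\cW$ is continuous from $\mathcal S(\fm)$ to $\mathcal S(H_*)$, and $\cW\Delta_\fm=\Delta_\fh\cW$. The function $\psi=\cW\phi$ satisfies \textup{(H2)}.
\end{lemma}

\begin{proof}
Only finitely many $s'\in H$ are conjugate to $s$. For each of them, $X$ runs over a coset of the lattice $\ker(\exp|_\fh)$, or over the empty set. On $\fh$, the right-hand side of \eqref{js} is a product over the roots. Since $|(s')^\alpha|=1$, the factor of a real root never vanishes. The factor of a complex root vanishes in codimension two. So $\sgn j_{s'}(X)$ extends to a locally constant function on the set where $s'e^X\in H_*$, and this set avoids the imaginary walls of $\fm'$. The first two assertions now follow from (H1) for $I_{\phi'}$. The series \eqref{wrap} converges uniformly with all derivatives, so jumps can be computed term by term.

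Let $h_0$ be a generic point of the wall of an imaginary root $\alpha$, and let $(s',X_0)\in P_H(h_0)$. No root of $\fm'$ other than $\pm\alpha$ can vanish at $X_0$. There are two kinds of terms.

(a) Suppose that $(s')^\alpha=1$ and $\alpha(X_0)=0$; equivalently, $s'$ and $X_0$ centralize $\mathfrak z$. Then $j_{s'}(X_0)\ne0$, so $j_{s'}$ has constant sign near $X_0$ in $\fm'$. The centralizer of $X_0$ in $\fm'$ is $\mathfrak z$. By (H2) for $I_{\phi'}$, this term contributes no jump to $F'$. To $F$ it contributes no jump for $\mathfrak{su}(2)$, and the jump $\kappa\,\sgn j_{s'}(X_0)\,I_{\phi'}|_{\tilde\fh}(X_0)$ for $\mathfrak{sl}(2,\RR)$.

(b) In all other cases $X_0$ is regular in $\fm'$, so $I_{\phi'}$ is smooth at $X_0$. The factors of $\pm\alpha$ give $j_{s'}(X_0+\tau E)^2$ a double zero at $\tau=0$. Thus $\sgn(\tau)\sgn j_{s'}(X_0+\tau E)$ is constant near $\tau=0$, and the contribution to $F$ is smooth.

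It remains to check, for $\mathfrak{sl}(2,\RR)$, that the pairs of type (a) are exactly the elements of $P_{\tilde H}(h_0)$. They belong to this set because they centralize $\mathfrak z\supset\tilde\fh$. Conversely, let $(s',X_0)\in P_{\tilde H}(h_0)$, and let $\tilde\alpha$ be a root of $\tilde\fh$ in $\mathfrak z$. Then $(s')^{\tilde\alpha}e^{\tilde\alpha(X_0)}=1$. The first factor has modulus one because $s'$ is elliptic, and $\tilde\alpha(X_0)$ is real. Hence $\tilde\alpha(X_0)=0$ and $(s')^{\tilde\alpha}=1$, so the pair centralizes $\mathfrak z$.
\end{proof}

We say that $\psi\in\mathcal S(H_*)$ \emph{has no jumps} if $F$ and $F'$ are continuous at $\tau=0$ for the generic points of all imaginary walls. Probability is conserved for such functions.

\begin{lemma}\label{lem:flux}
Let $\psi_t$ be a smooth curve in $\mathcal S(H_*)$ that has no jumps and satisfies $i\partial_t\psi_t=\frac12\Delta_\fh\psi_t$. Then $\int_H|\psi_t|^2$ is constant. The same holds on a Cartan subalgebra of $\fm$.
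\end{lemma}

\begin{proof}
We have $\partial_t|\psi|^2=-\operatorname{div}\im(\bar\psi\nabla\psi)$, where the gradient refers to $(\,,)$. Apply the divergence theorem to each component of $H_*$. Since $E$ is orthogonal to the wall, the flux density through the wall is a fixed multiple of $\im(\bar FF')$. It has the same limit from both sides, so the boundary terms cancel.
\end{proof}

Suppose now that $f\in\mathcal C(G)$ and $\phi\in\mathcal S(\fm)$ satisfy $I_f=\cW\phi$, and put $\phi_t=K^\fm_t*\phi$. We claim that
\begin{equation}\label{intertwine}
I_{U_tf}=e^{\frac i2t\rr}\,\cW\phi_t .
\end{equation}
By Lemmas \ref{lem:schwartz} and \ref{lem:wrap}, the function $\psi_t=e^{-\frac i2t\rr}I_{U_tf}-\cW\phi_t$ solves the free equation on every $H_*$, satisfies (H2), and vanishes at $t=0$. We argue by descending induction on $\dim\fa$. Assume that $\psi_t$ vanishes on all Cartan subgroups whose split part has larger dimension than that of $H$; for the most split $H$ this is an empty condition. Then (H2) shows that $\psi_t$ has no jumps on $H$, and Lemma \ref{lem:flux} gives $\psi_t|_H=0$. This proves \eqref{intertwine}.

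Next we construct such pairs $(f,\phi)$. Let $\Omega_s=\{Y\in\fm:j_s(Y)\ne0\}$. The map $\mathsf p(x,Y)=xse^Yx^{-1}$ is a submersion on $G\times\Omega_s$. An invariant distribution $\Theta$ on $G$ therefore pulls back to a distribution $\Theta(se^Y)$ on $\Omega_s$. As $s$ varies, these charts cover $G$. Indeed, by the Jordan decomposition every element is $se^Y$, where $s$ is elliptic, $Y\in\fm$, and $\ad_Y$ has real eigenvalues; for such $Y$ we have $j_s(Y)\neq0$.

Given $\phi\in C_c^\infty(\Omega_s)$, choose $a\in C_c^\infty(G)$ of integral one. Define $f\in C_c^\infty(G)$ by $f\,dg=\mathsf p_*\big(a(x)j_s(Y)\phi(Y)\,dx\,dY\big)$. For every invariant $\Theta$ we then have
\begin{equation}\label{pair}
\int_G\Theta f\,dg=\int_\fm\Theta(se^Y)\,j_s(Y)\,\phi(Y)\,dY.
\end{equation}
Take for $\Theta$ a bounded invariant function, and apply the Weyl integration formula to both sides. Write $W_G(\fh)$ and $W_M(\fh)$ for the normalizers of $\fh$ in $G$ and $M$, modulo $H$. Using \eqref{jD}, we get
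\[
\sum_{\fh\bmod G}\frac{\int_H|D|^{1/2}\,\Theta\,I_f\,dh}{|W_G(\fh)|}
=\sum_{\fh\subset\fm\bmod M}\frac{\int_\fh(|D|^{1/2}\Theta)(se^X)\,\sgn j_s(X)\,I_\phi(X)\,dX}{|W_M(\fh)|}.
\]
The $M$-classes of Cartan subalgebras of $\fm$ that lie in the $G$-class of $\fh$ correspond to the $W_G(\fh)$-orbits of conjugates $s'\in H$ of $s$. The stabilizer of $s'$ is $W_{M'}(\fh)$. So after the substitution $h=s'e^X$, the right-hand side becomes the left-hand side with $\cW\phi$ in place of $I_f$. As $\Theta$ is arbitrary, $I_f=\cW\phi$.

We combine \eqref{deftr}, \eqref{jD}, \eqref{intertwine} and \eqref{pair}, now with the trace as $\Theta$. This gives
\begin{equation}\label{pre}
\begin{gathered}
\int_\fm\Theta(se^Y)\,j_s(Y)\,\phi(Y)\,dY\\
=\vol(H_l/A_l)\,e^{\frac i2t\rr}\sum_{(s',X)\in P_{H_l}(g_l)}\frac1{j_{s'}(X)}\int_{M'/H_l}\phi_t'(\Ad_xX)\,dx.
\end{gathered}
\end{equation}
To simplify the sum, let $M^0$ be the identity component of $M$, and put
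\[
\cX=\{X\in\fm:\ se^X\text{ is conjugate to }g_l\text{ in }G\}.
\]
Each $X\in\cX$ commutes with the regular element $se^X$, so it is semisimple. Any Cartan subalgebra of $\fm$ containing $X$ coincides with the centralizer of $se^X$ in $\fg$. Thus $\cX$ is a countable union of regular semisimple $M^0$-orbits. Let $\mu$ be the measure on $\cX$ that is the quotient measure $dx/dh$ on each orbit.

The sum in \eqref{pre} runs over the $M$-orbits in the set of pairs $(xH_l,X)\in G/H_l\times\fm$ with $xg_lx^{-1}=se^X$. This set covers $\cX$ with $[G_l:H_l]$ sheets. We have proved the first form of the trace formula.

\begin{theorem}\label{thm1}
Let $g_l$ be regular, let $s$ be elliptic, and write $g_r=se^Y$. As distributions in $Y\in\Omega_s$,
\begin{equation}\label{orbit}
\Tr\left[L_{g_l}R_{g_r^{-1}}U_t\right]
=\vol(G_l/A_l)\,e^{\frac i2t\rr}\int_\cX\frac{K^\fm_t(X-Y)}{j_s(X)\,j_s(Y)}\,d\mu(X).
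\end{equation}
These formulas determine the trace on all of $G$, including singular and non-semisimple $g_r$.
\end{theorem}

For compact $G$ and $s=1$, this is the real-time version of the sum of orbital integrals reached by localization in \cite[Section 2]{CT3}.

\section{Sum over complex geodesics}\label{sec:geo}

We now evaluate \eqref{orbit} at regular $g_r$. Let $\cO\subset\fm$ be a regular semisimple $M^0$-orbit, and let $\cO_\CC$ be the corresponding orbit of the connected complexification of $M^0$. On a Cartan subalgebra $\fh\subset\fm$ put
\[
\varepsilon(Y)=\sgn\prod\big(-i\alpha(Y)\big),
\]
where the product is over the positive imaginary roots of $\fm$. Harish-Chandra's results on invariant eigendistributions \cite{HC1,HC2}, \cite[Part I]{Va} give the following.

\begin{itemize}
\item[(H3)] The distribution $\hat\mu(Y)=\int_\cO e^{-i(X,Y)}d\mu(X)$ is a locally integrable function, and $\Psi=|d|^{1/2}\hat\mu$ is bounded. On each chamber of $\fh$ cut out by the real roots, $\varepsilon\Psi$ is a linear combination of the functions $e^{-i(\xi,Y)}$, $\xi\in\cO_\CC\cap\fh_\CC$. At a generic point $Y_0$ of a wall of type $\mathfrak{sl}(2,\RR)$, the functions $\Psi(Y_0+\tau E)$ and $\Psi(Y_0+\tau\tilde E)$ have equal derivatives at $\tau=+0$.
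\end{itemize}

Since $(X,X)$ is constant on $\cO_\CC$, the substitution $Y\mapsto Y/t$ gives, for regular $Y\in\fh$,
\begin{equation}\label{flat}
|d(\cO)\,d(Y)|^{1/2}\int_\cO K^\fm_t(X-Y)\,d\mu(X)=\sum_{\xi\in\cO_\CC\cap\fh_\CC}b_\cO(\xi,Y)\,K^\fh_t(\xi-Y).
\end{equation}
The numbers $b_\cO(\xi,Y)$ do not depend on $t$, and $\varepsilon(Y)b_\cO(\xi,Y)$ is constant on each chamber. Up to normalization and parabolic descent, they are Harish-Chandra's discrete series constants. We need them in the exact normalization of \eqref{flat}, so we derive their recursion. The starting point is a form of Rossmann's formula \cite{Ro}, which we prove by adapting the heat equation argument of Itzykson and Zuber \cite{IZ}.

\begin{lemma}\label{lem:ross}
Suppose that the split part of the centralizer in $\fm$ of a point of $\cO$ has dimension at least $\dim\fa$. Then $b_\cO(\xi,Y)=\varepsilon(\xi)\varepsilon(Y)$ for $\xi\in\cO\cap\fh$, and $b_\cO(\xi,Y)=0$ for all other $\xi$.
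\end{lemma}

\begin{proof}
Here orbital integrals and conjugacy refer to $M^0$. Let $\phi\in C_c^\infty(\fm)$ be supported on the regular elements conjugate into $\fh$. The induction used for \eqref{intertwine} shows that $I_{\phi_t}$ vanishes on each Cartan subalgebra that is not conjugate to $\fh$ and whose split part has dimension at least $\dim\fa$. This settles the case $\cO\cap\fh=\emptyset$.

It also shows that $I_{\phi_t}$ has no jumps on $\fh$. Hence $I_{\phi_t}=\varepsilon\cdot K^\fh_t*(\varepsilon I_\phi)$, by Lemma \ref{lem:flux} applied to the difference. Let $X\in\cO\cap\fh$. By the Weyl integration formula, the left-hand side of \eqref{flat} is
\[
\sum_{w\in W_{M^0}(\fh)}\varepsilon(wX)\,\varepsilon(Y)\,K^\fh_t(wX-Y).
\]
The points $wX$ are distinct and exhaust $\cO\cap\fh$.
\end{proof}

Consider a generic point $Y_0$ of a real wall in a Cartan subalgebra $\tilde\fh=\ker\alpha\oplus\RR\tilde E$, and the less split subalgebra $\fh=\ker\alpha\oplus\RR E$. Let $\xi\mapsto\xi^*$ be the reflection of $\tilde\fh_\CC$ in the wall. Let $\mathbf c:\tilde\fh_\CC\to\fh_\CC$ be the Cayley transform, which fixes $\ker\alpha$ and sends $i\tilde E$ to $E$. We claim that $b=b_\cO$ obeys three rules.

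\begin{itemize}
\item[(R1)] If $\xi$ is real, then $b(\xi,Y)=\varepsilon(\xi)\varepsilon(Y)$ for $\xi\in\cO$, and $b(\xi,Y)=0$ otherwise.
\item[(R2)] If $\im(\xi,Y)>0$, then $b(\xi,Y)=0$.
\item[(R3)] For $\xi\in\cO_\CC\cap\tilde\fh_\CC$ and small $\tau>0$,
\[
b(\xi,Y_0+\tau\tilde E)-b(\xi,Y_0-\tau\tilde E)=b(\mathbf c\xi,Y_0+\tau E)-b(\mathbf c\xi^*,Y_0+\tau E).
\]
\end{itemize}

For (R1), write $\xi=\Ad_yX$ with $X\in\cO$ and $y$ in the complexification of $M^0$. Then $\bar y^{-1}y$ fixes $X$, so it lies in the complex torus centralizing $X$. Hence $\Ad_y$ is an isometry between the real centralizers of $X$ and $\xi$. Their split parts have equal dimension, and Lemma \ref{lem:ross} applies. Rule (R2) follows from the boundedness of $\Psi$, because the chambers are cones.

For (R3), note that $K^{\tilde\fh}_t(Z)=iK^\fh_t(\mathbf cZ)$ and $i(\xi,\tilde E)=(\mathbf c\xi,E)\ne0$. So $K_t^{\tilde\fh}(\xi-Y_0-\tau\tilde E)$ and $K_t^\fh(\mathbf c\xi-Y_0-\tau E)$ have the same non-zero derivative at $\tau=0$, and this derivative changes sign under $\xi\mapsto\xi^*$. The only other point of $\cO_\CC\cap\tilde\fh_\CC$ with the same projection to the wall as $\xi$ is $\xi^*$. Comparing exponentials in $Y_0$ in the last assertion of (H3), we obtain
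\[
b(\xi,Y_0+\tau\tilde E)-b(\xi^*,Y_0+\tau\tilde E)=b(\mathbf c\xi,Y_0+\tau E)-b(\mathbf c\xi^*,Y_0+\tau E).
\]
The reflection in a real root is realized in $M^0$, so $b(\xi^*,Y_0+\tau\tilde E)=b(\xi,Y_0-\tau\tilde E)$. This proves (R3).

The rules determine all the constants, by induction on the dimension of the split part. Real $\xi$ are covered by (R1). For non-real $\xi$, rule (R2) gives the value zero on some chamber, and (R3) leads from there to every other chamber. It follows that the $b_\cO(\xi,Y)$ are integers, bounded in terms of $\fm$ alone. The data in (R1) and the inequality in (R2) persist when $\cO$ and $\xi$ move continuously through regular orbits. So the constants are also locally constant in $(\cO,\xi)$.

Now let $g_r=se^Y$ be regular, with centralizer $\fh_r\subset\fm$. One may always take for $s$ the elliptic part of $g_r$. Insert \eqref{flat} into \eqref{orbit}, use \eqref{jD}, and put $Z=\xi-Y$. Then $g_re^Z=se^\xi$ is conjugate to $g_l$ in $G_\CC$, and we obtain \eqref{main} with
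\begin{equation}\label{N}
N(Z)=\sgn j_s(Y)\sum_{\cO\subset\cX:\ Y+Z\in\cO_\CC}\sgn j_s(\cO)\;b_\cO(Y+Z,Y).
\end{equation}
A complex orbit contains a bounded number of real orbits, so $N$ is bounded. Since $(\xi,\xi)$ is real, $\im(Z,Z)=-2\im(\xi,Y)$. By (R2), every Gaussian $e^{i(Z,Z)/2t}$ that occurs therefore has modulus at most one.

If $g_r$ is replaced by $g_re^V$ with small $V\in\fh_r$, then $Z$ is replaced by $Z-V$ and the coefficients do not change. After pairing with a test function of $V$, integration by parts shows that the terms decrease faster than any power of $|Z|$. The set $\cZ$ is a finite union of cosets of a lattice, so the paired series converges absolutely.

For real $Z$, rule (R1) leaves one term in \eqref{N} if $Y+Z\in\cX$, and none otherwise. By \eqref{js}, the function $\varepsilon(X)\sgn j_s(X)$ on $\fh_r$ changes sign exactly across the hyperplanes $(se^X)^\alpha=1$, where $\alpha$ is an imaginary root of $\fg$. The remaining term is thus $(-1)^{\ell(Z)}$, where
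\[
\ell(Z)=\#\{(\alpha,\tau):\ \alpha\text{ positive imaginary},\ 0<\tau<1,\ (g_re^{\tau Z})^\alpha=1\}.
\]
Together with Lemma \ref{lem:ross}, which gives part (iii) below, this proves the Frenkel trace formula for $G$.

\begin{theorem}\label{thm2}
For regular $g_l,g_r\in G$ and $t>0$, formula \eqref{main} holds in the sense of distributions near $g_r$. The coefficients $N(Z)$ are bounded integers, independent of $t$, given by \eqref{N} and \textup{(R1)--(R3)}. They have the following properties.
\begin{itemize}
\item[(i)] If $\im(Z,Z)<0$, then $N(Z)=0$.
\item[(ii)] If $Z$ is real, then $N(Z)=(-1)^{\ell(Z)}$ when $g_re^Z$ is conjugate to $g_l$ in $G$, and $N(Z)=0$ otherwise.
\item[(iii)] If the split part of $\fh_r$ has dimension at most $\dim A_l$, then only real $Z$ contribute.
\end{itemize}
\end{theorem}

A complex group such as $SL(2,\CC)$ has one class of Cartan subgroups and no imaginary roots. In that case \eqref{main} is the sum over real geodesics, each with coefficient one.

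For compact $G$ we have $Z=w(h_l+\gamma)-h_r$, and each $Z$ comes from $[G_l:\TT]$ pairs $(w,\gamma)\in W\times\Gamma$. Moreover,
\[
(-1)^{\ell(Z)}|D(g_l)D(g_r)|^{1/2}=\mathfrak s(w(h_l+\gamma))\,\mathfrak s(-h_r)=\det(w)\,e^{\langle\rho,\gamma\rangle}\mathfrak s(h_l)\,\mathfrak s(-h_r).
\]
So \eqref{main} is \eqref{compact} at $\beta=it$. After pairing with a test function, both sides of \eqref{compact} are holomorphic for $\operatorname{Re}\beta>0$ and continuous up to the positive imaginary axis. Hence \eqref{compact} follows for all $\beta>0$.

\section{Propagator on $G$}\label{sec:prop}

The propagator $K^G_t$ is the invariant distribution defined by $(U_tf)(1)=\int_GK^G_tf\,dg$. Let $\fh_0$ be a maximally compact Cartan subalgebra, $\varpi$ the product of its positive roots, and $\partial(\varpi)$ the corresponding differential operator. We use Harish-Chandra's limit formula \cite{HC3,Va}.

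\begin{itemize}
\item[(H4)] Let $V\to0$ within one component of the regular set of $\fh_0$. There is a constant $c\ne0$ such that $f(1)=c\lim\partial(\varpi)I_f(e^V)$ for $f\in\mathcal C(G)$, and $\phi(0)=c\lim\partial(\varpi)I_\phi(V)$ for $\phi\in\mathcal S(\fg)$.
\end{itemize}

Let $g=se^Y$ be regular, with centralizer $\fh$. Apply (H4) to \eqref{intertwine}, with $\phi$ supported near $Y$. By the proof of Lemma \ref{lem:wrap}, this can be done term by term. By \eqref{flat}, each pair $(s',X_0)\in P_{H_0}(1)$ contributes finitely many Gaussians
\[
|D(g)|^{-1/2}K^\fh_t(\xi_0+wV-Y).
\]
Here $w:\fh_{0,\CC}\to\fh_\CC$ is induced by $G_\CC$, and $\xi_0=wX_0$ satisfies $se^{\xi_0}=1$. Their coefficients are bounded and do not depend on small $V$.

The polynomial $\varpi$ is harmonic, so at $V=0$ the operator $\partial(\varpi)$ multiplies such a Gaussian by $\pm\varpi(iZ/t)$, where $Z=Y-\xi_0$ and $e^Z=g$. Up to a fourth root of unity, $\varpi(Z)|D(g)|^{-1/2}$ equals $1/j(Z)$. The extra power of $t$ turns $K^\fh_t$ into a constant multiple of $K^\fg_t$. Thus
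\begin{equation}\label{eskin}
K^G_t(g)=e^{\frac i2t\rr}\sum_{Z\in\fh_\CC,\ e^Z=g}\nu(Z)\,\frac{K^\fg_t(Z)}{j(Z)},
\end{equation}
with bounded coefficients $\nu(Z)$ that are independent of $t$ and locally constant as $g$ varies. By (R2) they vanish when $\im(Z,Z)<0$. If $\fh$ is maximally compact, they vanish for all non-real $Z$, by Lemma \ref{lem:ross}.

The coefficient of a real logarithm $Z_0$ does not depend on the decomposition $g=se^Y$. To see this, write \eqref{eskin} at $ge^V$, $V\in\fh$, and divide by $e^{\frac i2t\rr}K^\fg_t(Z_0+V)/j(Z_0+V)$. Integrate against a test function of $V$ with small support and integral one. Integration by parts bounds the term of $Z_0+\gamma$, $\gamma\ne0$, by $C_k|\gamma|^{\deg\varpi}(t/|\gamma|)^k$ for every $k$. So the result tends to $\nu(Z_0)$ as $t\to0$.

We may therefore compute $\nu(Z_0)$ with $s=1$ and $Y=Z_0$. Only the pair $(1,0)$ has $\xi_0=0$, and by (H4) it contributes $\phi_t(0)=\int K^\fg_t(Y)\phi(Y)\,dY$. Comparison with \eqref{pair} gives $\nu(Z_0)=1$. This proves the Eskin formula for $G$.

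\begin{theorem}\label{thm3}
Near every regular $g\in G$, the propagator is given by \eqref{eskin} in the sense of distributions. One has $\nu(Z)=1$ for real $Z$, and $\nu(Z)=0$ if $\im(Z,Z)<0$. If $\fh$ is maximally compact, only real $Z$ contribute.
\end{theorem}

The terms of \eqref{eskin} with real $Z$ make up \eqref{KM}. In a shadow region there are no such terms, and the whole propagator comes from complex geodesics.

\section{Quantum particle on $SL(2,\RR)$}\label{sec:sl2}

Let
\[
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \tilde E=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $(E,E)=-(\tilde E,\tilde E)=8$, $\rr=\frac18$ and $\vol(SO(2))=2\pi\sqrt8$. A regular element is conjugate to $e^{\theta E}$ with $\theta\notin\pi\ZZ$, or to $\eta e^{x\tilde E}$ with $x>0$ and $\eta=\pm1$. The corresponding values of $|D|^{1/2}$ are $2|\sin\theta|$ and $2\sinh x$. The elements with $\eta=-1$ lie in the shadow region. Write $\mathcal T(g_l,g_r)$ for the trace, and put $C_t=\sqrt{\pi/t}\,e^{it/16}$.

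Parts (ii) and (iii) of Theorem \ref{thm2} give $\mathcal T(\eta e^{x\tilde E},e^{\theta E})=0$ and
\begin{align*}
\mathcal T(e^{\theta E},e^{\varphi E})&=\frac{C_t\,e^{-i\pi/4}}{\sin\theta\sin\varphi}\sum_{m\in\ZZ}e^{\frac{4i}t(\theta-\varphi+2\pi m)^2},\\
\mathcal T(\eta'e^{y\tilde E},\eta e^{x\tilde E})&=\frac{\delta_{\eta\eta'}\,C_t\,e^{i\pi/4}}{\pi\sqrt8\,\sinh x\sinh y}\left(e^{-\frac{4i}t(x-y)^2}+e^{-\frac{4i}t(x+y)^2}\right).
\end{align*}

In the remaining case $g_l=e^{\theta E}$ and $g_r=\eta e^{x\tilde E}$. Take $s=\eta$ and $Y=x\tilde E$. The set $\cX$ consists of the orbits of $\vartheta E$, where $\vartheta=\theta+\pi m$ and $(-1)^m=\eta$. On such an orbit $j_s=\sin\vartheta/\vartheta$. Rules (R1)--(R3) give $b(i|\vartheta|\tilde E,Y)=1$ and $b(-i|\vartheta|\tilde E,Y)=0$. Therefore
\begin{equation}\label{mixed}
\mathcal T(e^{\theta E},\eta e^{x\tilde E})=\frac{\eta\,C_t\,e^{i\pi/4}}{\sin\theta\sinh x}\sum_{(-1)^m=\eta}\sgn(\theta+\pi m)\,e^{\frac{4i}t(|\theta+\pi m|+ix)^2}.
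\end{equation}
This series converges absolutely, and all its terms come from complex geodesics.

By (H4), the propagator is a constant multiple of $\partial_\theta(\sin\theta\,\mathcal T)$ at $\theta=+0$. The constant is fixed by $\nu=1$ on the real geodesic. With $z_m=x-i\pi|m|$, we get
\begin{equation}\label{sl2}
K^G_t(\eta e^{x\tilde E})=\frac{e^{i\pi/4}\,e^{it/16}}{(2\pi t)^{3/2}}\sum_{(-1)^m=\eta}\frac{z_m}{\sinh z_m}\,e^{-\frac{4i}tz_m^2}.
\end{equation}
In the shadow region the propagator is thus of order $t^{-3/2}e^{-8\pi x/t}$ as $t\to0$. For $\eta=1$, the expression \eqref{KM} is the single term $m=0$. It differs from the propagator by a non-zero remainder of order $t^{-3/2}e^{-16\pi x/t}$.

Since this departs from \cite{KM,CT2}, we check \eqref{sl2} by an independent computation. The Plancherel formula and the characters of $SL(2,\RR)$ \cite[Chapters X, XI]{Kn} give $K^G_t(\eta e^{x\tilde E})=c_0\,e^{it/16}S/\sinh x$, where $c_0>0$ is a normalizing constant and
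\[
S=\sum_{k\ge1}\eta^{k+1}k\,e^{-kx-\frac{it}{16}k^2}+\frac12\int_\RR\lambda\,\omega_\eta(\lambda)\,e^{i\lambda x+\frac{it}{16}\lambda^2}d\lambda .
\]
Here $\omega_1(\lambda)=\coth\pi\lambda$ and $\omega_{-1}(\lambda)=-1/\sinh\pi\lambda$. The sum comes from the discrete series, and the oscillatory integral from the two principal series.

Deform the contour so that it runs from $e^{5\pi i/4}\infty$ to $-\delta$ and then to $-\delta+i\infty$, where $0<\delta<8x/t$. The residues at $\lambda=ik$ cancel the discrete sum. On the new contour
\[
\omega_\eta(\lambda)=-\eta\sum_{(-1)^m=\eta}e^{\pi|m|\lambda},
\]
and the $m$-th term is a Gaussian integral equal to $16\sqrt\pi\,t^{-3/2}e^{i\pi/4}\,\eta\,z_m\,e^{-4iz_m^2/t}$. As $\sinh z_m=\eta\sinh x$, this reproduces \eqref{sl2} with $c_0=(32\sqrt2\,\pi^2)^{-1}$.

\section{Outlook}

Three questions remain open.

The first is to derive the integers $N(Z)$ from the path integral. It is natural to expect that they are intersection numbers of the real twisted loop space with the upward flows from the complex critical points. We have not proved this.

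The second concerns the hypotheses. We assumed that $G$ is linear, which excludes the universal cover of $SL(2,\RR)$. We also took $g_l$ to be regular or equal to the identity. Other singular left twists should be accessible by applying to \eqref{intertwine} the limit formula for the centralizer of $g_l$.

The third concerns two dimensions. The compact formula \eqref{compact} is the particle limit of a WZW partition function \cite{Lu1,Lu2}. One may ask whether \eqref{mixed} arises in the same way from the $SL(2,\RR)$ model of \cite{MW}, with one elliptic and one hyperbolic holonomy.

\end{document}
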